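\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{problem}{Problem}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title{Banach lattices into which every operator is regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a Banach lattice. The following is known from work of
Kantorovich and of Abramovich and Wickstead:
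\begin{quote}
\em If $F$ is Dedekind complete, then all bounded operators from all
Banach lattices into $F$ are regular exactly when $F$ has a strong unit.
\end{quote}
We determine the Banach lattices with this property without assuming
Dedekind completeness. They are those that have a strong unit and admit
a linear map $S$ from the Dedekind completion of $F$ into $F$ with
$Sx\geq x$ for all $x\geq0$. We also determine the Banach lattices into
which all operators from spaces $C(L)$ are regular, and show that they
form a strictly larger class.
\end{abstract}

\maketitle

\section*{Introduction}

An operator between vector lattices is \emph{regular} if it is a
difference of two positive operators. For which Banach lattices $F$ is
every bounded operator from every Banach lattice into $F$ regular? In
the Dedekind complete case, the answer is given by the next theorem.
Sufficiency is due to Kantorovich, and necessity to Abramovich and
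Wickstead, see Theorem~4.1 in \cite{AW97}.

\begin{theorem}\label{T:KAW}
Let $F$ be a Dedekind complete Banach lattice. Every bounded operator
from a Banach lattice into $F$ is regular if and only if $F$ has a
strong unit.
\end{theorem}

Without completeness, a strong unit is not sufficient. On the other
hand, completeness is not necessary. Answering a question of Fremlin,
Abramovich and Gejler \cite{AG} found the following example, see also
Remark~3.2 in \cite{AW97}.

\begin{theorem}\label{T:AG}
Let $K$ be obtained from two copies of an extremally disconnected
compact space by identifying the two copies of a nonisolated point.
Then every bounded operator from a Banach lattice into $C(K)$ is regular.
\end{theorem}

Thus Theorem~\ref{T:KAW} leaves the general question open, and we know
of no later answer to it. We give one here.

Denote by $F^\delta$ the Dedekind completion of $F$. A \emph{majorizing
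operator} for $F$ is a linear map $S\colon F^\delta\to F$ such that
\[
Sx\geq x\quad\text{for all }x\in F^\delta_+.
\]
Our main result, Theorem~\ref{T:B}, says that \emph{all bounded operators
into a Banach lattice $F$ are regular if and only if $F$ has a strong
unit and a majorizing operator}. It rests on Theorem~\ref{T:A}, which
gives the condition that replaces completeness in Fremlin's question for
a large class of ranges. If $F$ lies between $C_c(\Omega)$ and
$C(\Omega)$ for a locally compact space $\Omega$, then all order bounded
operators into $F$ are regular exactly when $F$ has a majorizing
operator. This class contains all spaces $C(K)$ and $C_0(\Omega)$ and
all atomic vector lattices. The order bounded problem for arbitrary
vector lattices is not settled here, see Problem~\ref{P:General}.

The content of these theorems is the necessity of $S$. The identity of
$F^\delta$ does not take its values in $F$, so the regularity assumption
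does not apply to it. In fact, no family of operators defined on spaces
$C(L)$ can detect $S$ in general. Theorem~\ref{T:C} characterizes the
ranges for which all such operators are regular, and Theorem~\ref{T:D}
gives one of these ranges that has no majorizing operator.

Some of the devices that we use have close precedents. Nonregular
operators obtained by pairing null families of coefficients with
families of positive elements go back to examples such as Kaplan's
\cite{Kap}, and are used throughout Section~3 of \cite{AW97}. A diagonal
element assembled against a supposed decomposition of a single test map
is used, for semilattices, by T\r uma and Wehrung
\cite[Lemma~1.1]{TW}. The conclusion of Lemma~\ref{L:Main}(b) has a
classical counterpart for injective spaces $C(K)$, due to Amir
\cite{Amir}. Regularity of operators into $C(K)$ is also the subject of
\cite{W90,AW93}. We have not had access to the text of these two papers,
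and claim no priority for particular examples or necessary conditions
that may occur there.

All vector lattices are real and Archimedean, range spaces are nonzero,
and topological spaces are Tychonoff. An operator $T$ is regular if and
only if $\pm T\leq R$ for some operator $R$, necessarily positive.
Between Banach lattices, $\|T\|_r$ is the infimum of the norms of such
$R$. We use the following facts without further reference, see
\cite{MN,GJ,Gle}.

\begin{itemize}
\item An order bounded operator $A$ into a Dedekind complete vector
lattice has a positive part and a modulus. They are given, for $e\geq0$, by
\[
A^+e=\sup\{Au\mid0\leq u\leq e\},\qquad
|A|e=\sup\{Au\mid|u|\leq e\}.
\]
\item A space $W$ is \emph{extremally disconnected} if disjoint open sets
have disjoint closures. In that case $C(W)$ is Dedekind complete, and
every bounded continuous function on a dense subset of $W$ extends
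continuously to $W$.
\item An AM-space with unit is a space $C(K)$, and a Banach lattice with
a strong unit is lattice isomorphic to one. For compact $K$, we have
$C(K)^\delta=C(G)$, where $G$ is compact and extremally disconnected. The
embedding is induced by the \emph{Gleason map} $\pi\colon G\to K$. This
is an irreducible surjection, that is, no proper closed subset of $G$
maps onto $K$.
\end{itemize}

\section{Characterization for order bounded operators}\label{S:OB}

We first dispose of sufficiency.

\begin{lemma}\label{L:Suff}
Let $F$ be a vector sublattice of a Dedekind complete vector lattice $X$,
and let $S\colon X\to F$ be linear with $Sx\geq x$ for all $x\geq0$. Then
every order bounded operator $T$ from a vector lattice into $F$ is regular.
\end{lemma}

\begin{proof}
Compute $|T|$ as an operator into $X$. Then $S|T|$ takes its values in
$F$, and $S|T|\geq|T|\geq\pm T$.
\end{proof}

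All our test operators come from one construction.

\begin{definition}\label{D:Double}
Let $\Lambda_0$ be an ideal of a vector lattice $\Lambda$, and let
$\sigma\colon\Lambda_0\to F$ be positive. The \emph{double} of $\sigma$
is the operator $T\colon E\to F$ given by
\[
E=\{(a,b)\in\Lambda\times\Lambda\mid a-b\in\Lambda_0\},
\qquad T(a,b)=\sigma(a-b).
\]
\end{definition}

Since $\bigl||a|-|b|\bigr|\leq|a-b|$, the space $E$ is a sublattice of
$\Lambda\times\Lambda$. It is closed if $\Lambda$ is a Banach lattice and
$\Lambda_0$ is closed. If, in addition, $\Lambda$ is an AM-space with
unit, then so is $E$ under the maximum norm.

\begin{lemma}\label{L:Double}
Let $T$ be the double of $\sigma$, and let $R\colon E\to F$ satisfy
$\pm T\leq R$. Then $Qa=\frac12R(a,a)$ defines a positive operator
$Q\colon\Lambda\to F$, and $Qa\geq\sigma c$ whenever $c\in\Lambda_0$ and
$0\leq c\leq a$.
\end{lemma}

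\begin{proof}
The operator $R$ is positive, and $(c,0)$, $(0,c)$ belong to $E_+$. Hence
\[
R(a,a)\geq R(c,0)+R(0,c)\geq T(c,0)-T(0,c)=2\sigma c.\qedhere
\]
\end{proof}

For the rest of this section, $\Omega$ is locally compact and $F$ is a
vector sublattice of $C(\Omega)$ that contains $C_c(\Omega)$. Let $I$ be
the set of nonzero elements of $C_c(\Omega)_+$. Infinite sums of
nonnegative functions are taken pointwise.

\begin{lemma}\label{L:Part}
For every open $U\subseteq\Omega$, there is a set $P(U)\subseteq I$ of
functions with supports contained in $U$ such that
$s_U=\sum_{p\in P(U)}p$ has the following properties:
\begin{itemize}
\item[\textup{(a)}] $s_U\leq1$;
\item[\textup{(b)}] if $g,h\in C(U)$, $h\geq0$, and $g\geq hs_U$ on $U$,
then $g\geq h$.
\end{itemize}
\end{lemma}

\begin{proof}
By Zorn's Lemma, take $P(U)$ maximal subject to the support condition
and~(a). Let $0<\eps<1$, and suppose that $s_U\leq1-\eps$ on a nonempty
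open set $V\subseteq U$. Choose $q\in I$ with support in $V$ and
$q\leq\eps$. By (a), only finitely many of the functions $tq$, for
$\frac12\leq t\leq1$, belong to $P(U)$. Any of the others can be added to
$P(U)$, which contradicts maximality.

So $s_U>1-\eps$ on a dense subset of $U$. In the situation of (b), this
gives $g\geq(1-\eps)h$ on $U$ by continuity. Now let $\eps\to0$.
\end{proof}

\begin{definition}\label{D:Test}
Let $\Lambda$ be the vector lattice of all families $a=(a_p)_{p\in I}$ in
$F$ such that $\sum_p|a_p|\leq f$ for some $f\in F$. Let $\Lambda_0$ be
the ideal of finitely supported families, and let
$\sigma\colon\Lambda_0\to F$ be summation.

If $F$ is a Banach lattice, we put
\[
\|a\|=\inf\Bigl\{\|f\|\Bigm|f\in F,\ \sum_p|a_p|\leq f\Bigr\},
\]
replace $\Lambda_0$ by its closure, and extend the contraction $\sigma$
by continuity.

In either case, $T_F\colon E_F\to F$ denotes the double of $\sigma$.
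\end{definition}

In the Banach case, $\Lambda$ is complete. Indeed, suppose that
$\sum_p|a^n_p|\leq f_n$ and $\sum_n\|f_n\|<\infty$. Then
$a_p=\sum_na^n_p$ exists in $F$ for each $p$, and
\[
\sum_{p\in J}\Bigl|a_p-\sum_{n\leq N}a^n_p\Bigr|\leq\sum_{n>N}f_n
\]
for every finite $J\subseteq I$, the last series converging in $F$. Hence
$\sum_na^n=a$ in $\Lambda$. Thus $E_F$ is a Banach lattice under
$\|(a,b)\|=\bigl\||a|+|b|\bigr\|$, and $\|T_F\|\leq1$.

In both cases $T_F$ is order bounded, because $|\sigma c|\leq f$ whenever
$c\in\Lambda_0$ and $\sum_p|c_p|\leq f$. In the Banach case, this follows
from the fact that $c$ is the limit of its finite truncations.

For open $U\subseteq\Omega$, put
\[
F[U]=\{h\in C(U)\mid|h|\leq f\text{ on }U\text{ for some }f\in F_+\}.
\]
The necessity proofs depend on the next lemma.

\begin{lemma}\label{L:Main}
Suppose that $T_F$ is regular.
\begin{itemize}
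\item[\textup{(a)}] For every open $U\subseteq\Omega$, there is a positive
operator $S_U\colon F[U]\to F$ such that $S_Uh\geq h$ on $U$ for all
$h\geq0$.
\item[\textup{(b)}] The space $\Omega$ has a dense, open, extremally
disconnected subspace.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $R\geq\pm T_F$, and let $Q\colon\Lambda\to F$ be as in
Lemma~\ref{L:Double}. Applying that lemma to the finite truncations of
$a$, we get
\begin{equation}\label{E:Q}
Qa\geq\sum_pa_p\quad\text{for all }a\in\Lambda_+.
\end{equation}

(a) For $h\in F[U]$ and $p\in P(U)$, the function $hp$, extended by zero,
belongs to $C_c(\Omega)$. Let $a^U(h)$ be the family with entry $hp$ at
each $p\in P(U)$ and entry $0$ elsewhere. It belongs to $\Lambda$, by
Lemma~\ref{L:Part}(a). Put
\begin{equation}\label{E:SU}
S_Uh=Qa^U(h).
\end{equation}
This is a positive operator. If $h\geq0$, then $S_Uh\geq hs_U$ on $U$ by
\eqref{E:Q}, so $S_Uh\geq h$ on $U$ by Lemma~\ref{L:Part}(b).

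(b) Let $W$ be the union of all extremally disconnected open subsets of
$\Omega$. It is itself extremally disconnected. Suppose that $W$ is not
dense, and choose a nonempty open set $N_0$ that has compact closure and
is disjoint from $W$.

We construct nonempty open sets $N_0\supseteq N_1\supseteq\cdots$.
Suppose that $N_{n-1}$ is given. It is not extremally disconnected, so
there are disjoint open sets $U_n,V_n\subseteq N_{n-1}$ whose closures
have a common point $k_n$. The constant function $\one$ belongs to
$F[U_n]$, because $\overline{N_0}$ is compact. Put $q_n=S_{U_n}\one$. By
(a) and continuity, $q_n(k_n)\geq1$. Therefore
\[
N_n=\{t\in V_n\mid q_n(t)>\tfrac12\}
\]
is a nonempty open set.

If $m>n$, then $U_m\subseteq N_n\subseteq V_n$. So the sets $U_n$ are
pairwise disjoint, and hence so are the sets $P(U_n)$. Put $a_p=p$ for
$p\in\bigcup_nP(U_n)$, and $a_p=0$ otherwise. The function $\sum_pa_p$ is
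at most $1$ and vanishes outside $N_0$, so $a\in\Lambda$. For every $n$,
we have $a\geq a^{U_1}(\one)+\dots+a^{U_n}(\one)$, whence
\[
Qa\geq q_1+\dots+q_n>n/2\quad\text{on }N_n.
\]
So the continuous function $Qa$ is unbounded on the compact set
$\overline{N_0}$, which is impossible.
\end{proof}

\begin{main}\label{T:A}
Let $\Omega$ be locally compact, and let $F$ be a vector sublattice of
$C(\Omega)$ containing $C_c(\Omega)$. The following conditions are
equivalent:
\begin{enumerate}
\item Every order bounded operator from a vector lattice into $F$ is regular.
\item The operator $T_F$ is regular.
\item $F$ has a majorizing operator.
\end{enumerate}
If $F$ is a Banach lattice, it suffices to require \textup{(i)} for
domains that are Banach lattices.
\end{main}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $T_F$ is order bounded. Its domain is
a Banach lattice whenever $F$ is, which accounts for the last assertion.

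(ii)$\Rightarrow$(iii). Let $W$ be given by Lemma~\ref{L:Main}(b). Then
$F[W]$ is an ideal of $C(W)$, so it is Dedekind complete. Since $W$ is
dense, restriction embeds $F$ into $F[W]$ as a sublattice. This
sublattice is majorizing by definition, and it is order dense because it
contains $C_c(W)$. Hence $F[W]=F^\delta$, and $S_W$ is a majorizing
operator.

(iii)$\Rightarrow$(i) is Lemma~\ref{L:Suff}.
\end{proof}

For spaces $C(K)$, the proof also gives the exact constant.

\begin{corollary}\label{C:Const}
Let $K$ be compact. The supremum of $\|T\|_r$ over all contractions $T$
from Banach lattices into $C(K)$ equals the infimum of the norms of the
majorizing operators for $C(K)$. Both are equal to $\|T_{C(K)}\|_r$, the
value $\infty$ being allowed.
\end{corollary}

\begin{proof}
The modulus of $T$, computed in $C(K)^\delta=C(G)$, has norm $\|T\|$. So
the proof of Lemma~\ref{L:Suff} gives $\|T\|_r\leq\|S\|\,\|T\|$ for every
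majorizing operator $S$. Conversely, if $R\geq\pm T_{C(K)}$, then the
majorizing operator $S_W$ defined by \eqref{E:SU} satisfies
$\|S_W\|\leq\|Q\|\leq\|R\|$.
\end{proof}

\section{Characterization for bounded operators}\label{S:B}

We need the following theorem of Cartwright and Lotz \cite{CL}, in the
form quoted in the proof of Theorem~4.1 in \cite{AW97}: \emph{if every
bounded operator from $L_\infty[0,1]$ into a Banach lattice $F$ is
regular, then $F$ is lattice isomorphic to an AM-space.}

\begin{lemma}\label{L:Unit}
Let $F$ be a Banach lattice such that, for every compact space $L$, every
bounded operator $C(L)\to F$ is regular. Then $F$ has a strong unit.
\end{lemma}

\begin{proof}
Since $L_\infty[0,1]$ is a space $C(L)$, we may assume that $F$ is an
AM-space. Choose a maximal set $P\subseteq F_+\setminus\{0\}$ such that
the sum of each finite subset of $P$ has norm at most $1$. The formula
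$\sigma c=\sum_{p\in P}c_pp$ defines a positive contraction from $c_0(P)$
into $F$. The double of $\sigma$, for $\Lambda=\ell_\infty(P)$, is a
bounded operator on an AM-space with unit, so it is regular. By
Lemma~\ref{L:Double}, the element $u=Q\one$ dominates the sum of each
finite subset of $P$.

Let $f\in F_+$ with $\|f\|\leq1$, and put $g=(f-u)^+$. If $s$ is the sum
of a finite subset of $P$, then
\[
0\leq s+g\leq s+(f-s)^+=s\vee f,
\]
so $\|s+g\|\leq1$. Suppose that $g\neq0$. Only finitely many of the
elements $tg$, for $\frac12\leq t\leq1$, belong to $P$, and any of the
others can be added to $P$. This contradicts maximality. Hence $f\leq u$.
\end{proof}

\begin{main}\label{T:B}
For a Banach lattice $F$, the following conditions are equivalent:
\begin{enumerate}
\item Every bounded operator from a Banach lattice into $F$ is regular.
\item $F$ has a strong unit and a majorizing operator.
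\item $F$ is lattice isomorphic to $C(K)$, where $K$ is a compact space
with the following property. There are an extremally disconnected compact
space $G$, a continuous surjection $\pi\colon G\to K$, and a weak$^*$
continuous map $k\mapsto\nu_k$ from $K$ to the positive Radon measures on
$G$, such that
\[
\nu_{\pi(g)}(\{g\})\geq1\quad\text{for all }g\in G.
\]
\end{enumerate}
\end{main}

\begin{proof}
An operator from a Banach lattice into a space $C(K)$ is bounded if and
only if it is order bounded. So (i)$\Rightarrow$(ii) follows from
Lemma~\ref{L:Unit} and Theorem~\ref{T:A}.

(ii)$\Rightarrow$(iii). We may assume that $F=C(K)$. Let
$\pi\colon G\to K$ be the Gleason map, let $S\colon C(G)\to C(K)$ be a
majorizing operator, and put $\nu_k(x)=(Sx)(k)$. For $x\geq0$, we have
$\nu_{\pi(g)}(x)\geq x(g)$. Thus $\nu_{\pi(g)}\geq\delta_g$.

(iii)$\Rightarrow$(i). Embed $C(K)$ into $C(G)$ by means of $\pi$, and
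apply Lemma~\ref{L:Suff} to the operator given by
$(Sx)(k)=\int x\,d\nu_k$.
\end{proof}

\begin{example}\label{X:Sheets}
Let $H$ be compact and extremally disconnected. Suppose that the
projection $H\times\{1,\dots,n\}\to H$ factors as $\theta\circ\pi$, where
$\pi$ is a continuous map onto $K$ and $\theta\colon K\to H$ is
continuous. Then $\nu_k=\sum_{i=1}^n\delta_{(\theta(k),i)}$ satisfies
(iii). Hence, in Theorem~\ref{T:AG}, the two copies may be glued along
any closed set. Gluing two copies of $\beta\mathbb{N}$ along
$\beta\mathbb{N}\setminus\mathbb{N}$ gives a range that is linearly
isomorphic to $\ell_\infty\oplus c_0$. So the ranges of
Theorem~\ref{T:B} need not be injective Banach spaces.
\end{example}

\begin{corollary}\label{C:TD}
Let $K$ be compact, and suppose that every bounded operator from a Banach
lattice into $C(K)$ is regular. Then $K$ has a dense, open, extremally
disconnected subspace, and $K$ is totally disconnected.
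\end{corollary}

\begin{proof}
The first assertion is Lemma~\ref{L:Main}(b). For the second, take $\pi$
and $\nu$ as in Theorem~\ref{T:B}. For clopen $A\subseteq G$, put
$m_A(t)=\nu_t(A\cap\pi^{-1}(t))$, and write $m=m_G$. The function $m$ is
bounded, and $\pi^{-1}(t)$ has at most $m(t)$ points.

Each $m_A$ is upper semicontinuous. Indeed, if $m_A(k)<c$, there is
$f\in C(K)_+$, equal to $1$ near $k$, with $\int_Af\circ\pi\,d\nu_k<c$.
The integral $\int_Af\circ\pi\,d\nu_t$ is continuous in $t$, and it
dominates $m_A(t)$ for $t$ near $k$.

Suppose that $C\subseteq K$ is closed and connected, with more than one
point. Put $\alpha=\inf_Cm$. The set
$O=\{t\in C\mid m(t)<\alpha+\frac12\}$ is nonempty and open in $C$.
Choose $k\in O$ whose fibre $\{g_1,\dots,g_n\}$ has the largest possible
size, and partition $G$ into clopen sets $G_i\ni g_i$. There is a compact
neighbourhood $N\subseteq O$ of $k$ in $C$ on which
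$m_{G_i}<m_{G_i}(k)+\frac1{2n}$ for all $i$. If the fibre of some $t\in N$
missed $G_j$, we would get
\[
m(t)\leq m(k)-m_{G_j}(k)+\tfrac12\leq m(k)-\tfrac12<\alpha,
\]
which is absurd. By the choice of $n$, every fibre over $N$ therefore
meets each $G_i$ in exactly one point. So $N$ is homeomorphic to
$G_1\cap\pi^{-1}(N)$, which is zero-dimensional. It follows that $k$ has
arbitrarily small clopen neighbourhoods in $C$, a contradiction.
\end{proof}

\section{Characterization for operators on spaces $C(L)$}\label{S:CL}

Let $K$ be compact, with Gleason map $\pi\colon G\to K$. If $W$ is dense
and open in $K$, then $\pi^{-1}(W)$ is dense in $G$, by irreducibility.
So we may regard the lattice $C_b(W)$ of bounded continuous functions as
lying between $C(K)$ and $C(G)$.

Fix a compact space $L$. The space $\cL$ of bounded operators from $C(L)$
to $C(G)$ is a Banach lattice under the operator norm. Let $\cM_0$
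consist of the operators whose range is contained in $C_b(W)$ for some
dense open $W\subseteq K$. This is a linear subspace of $\cL$. We denote
its norm closure by $\cM$.

\begin{lemma}\label{L:Approx}
The space $\cM$ is a sublattice of $\cL$.
\end{lemma}

\begin{proof}
Since $A\mapsto A^+$ is continuous, it suffices to prove that $A^+\in\cM$
for every bounded $A\colon C(L)\to C_b(W)$. For $k\in W$, let $\mu_k$ be
the measure on $L$ given by $\mu_k(e)=(Ae)(k)$. Fix $\eps>0$.

Let $O\subseteq W$ be nonempty and open, and put
$M=\sup_{k\in O}\|\mu_k^+\|$. There is $f\in C(L)$, with
$0\leq f\leq\one$, for which the open set
$U=\{k\in O\mid\mu_k(f)>M-\eps\}$ is nonempty. For $k\in U$, the measure
$\mu_k^+-f\mu_k=(\one-f)\mu_k^++f\mu_k^-$ is positive, so
\begin{equation}\label{E:Loc}
\|\mu_k^+-f\mu_k\|=\|\mu_k^+\|-\mu_k(f)<\eps.
\end{equation}
By Zorn's Lemma, there are pairs $(U_j,f_j)$ satisfying \eqref{E:Loc}
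such that the sets $U_j$ are pairwise disjoint and their union $W'$ is
dense. Define $B\colon C(L)\to C_b(W')$ by $Be=A(f_je)$ on $U_j$.

Let $e\geq0$. We have $Be\leq A^+e$ on each $\pi^{-1}(U_j)$, hence on
$G$. On the other hand, if $0\leq u\leq e$ and $k\in U_j$, then
\eqref{E:Loc} gives
\[
(Au)(k)\leq\mu_k^+(e)\leq(Be)(k)+\eps\|e\|.
\]
Thus $A^+e\leq Be+\eps\|e\|\one$ in $C(G)$. Therefore
$\|A^+-B\|\leq\eps$.
\end{proof}

\begin{main}\label{T:C}
For a Banach lattice $F$, the following conditions are equivalent:
\begin{enumerate}
\item For every compact space $L$, every bounded operator $C(L)\to F$ is
regular.
\item $F$ is lattice isomorphic to $C(K)$, where $K$ is a compact space
with the following property. There is $\lambda<\infty$ such that, for
every dense open $W\subseteq K$, some operator $S_W\colon C_b(W)\to C(K)$
of norm at most $\lambda$ satisfies $S_Wh\geq h$ on $W$ for all $h\geq0$.
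\end{enumerate}
\end{main}

\begin{proof}
(i)$\Rightarrow$(ii). By Lemma~\ref{L:Unit}, we may assume that $F=C(K)$.

There is $\lambda$ such that every bounded $T\colon C(L)\to C(K)$, for
every $L$, admits $R\geq\pm T$ with $\|R\|\leq\lambda\|T\|$. Otherwise,
choose contractions $T_n\colon C(L_n)\to C(K)$ with $\|T_n\|_r\geq4^n$.
The $\ell_\infty$-sum of the spaces $C(L_n)$ is an AM-space with unit. On
it, consider the bounded operator $T(e_n)_n=\sum_n2^{-n}T_ne_n$. By
restriction to the $n$th summand, any $R\geq\pm T$ has norm at least
$2^n$ for all $n$. This is impossible, as positive operators between
Banach lattices are bounded.

Now let $W$ be dense and open, and let $P=P(W)$ be as in
Lemma~\ref{L:Part}. Take $\Lambda=\ell_\infty(P,C_b(W))$ and
$\Lambda_0=c_0(P,C_b(W))$. Since $s_W\leq1$, the uniformly convergent
series $\sigma c=\sum_{p\in P}c_pp$ defines a positive contraction
$\Lambda_0\to C(K)$. Its double is defined on an AM-space with unit and
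has norm at most $2$. So Lemma~\ref{L:Double} provides
$Q\colon\Lambda\to C(K)$ with $\|Q\|\leq\lambda$. Let $S_Wh$ be the value
of $Q$ at the constant family with entry $h$. For $h\geq0$, we get
$S_Wh\geq hs_W$ on $W$, hence $S_Wh\geq h$ on $W$.

(ii)$\Rightarrow$(i). We may assume that $F=C(K)$. Note that
$\lambda\geq1$.

\setcounter{claim}{0}
\begin{claim}\label{Cl:Half}
For every positive $A\in\cM$, there is an operator
$R\colon C(L)\to C(K)$ with $\|R\|\leq2\lambda\|A\|$ and
$\|(A-R)^+\|\leq\frac12\|A\|$.
\end{claim}

\begin{proof}[Proof of Claim]
We may assume that $A\neq0$. Put $\eta=\|A\|/(2\lambda)$. Choose a dense
open set $W$ and $B\colon C(L)\to C_b(W)$ with $\|A-B\|\leq\eta$, and put
$R=S_WB$. Then $\|R\|\leq\lambda(\|A\|+\eta)\leq2\lambda\|A\|$.

Let $0\leq e\leq\one$. Since $Be+\eta\one\geq Ae\geq0$, we obtain
\[
Re+\eta\lambda\one\geq S_W(Be+\eta\one)\geq Be+\eta\one\geq Ae.
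\]
Taking the supremum over $e$ gives
$(A-R)^+\one\leq\eta\lambda\one=\frac12\|A\|\one$.
\end{proof}

Let $T\colon C(L)\to C(K)$ be bounded. By Lemma~\ref{L:Approx}, the
operator $A_0=|T|$ belongs to $\cM$. Given a positive $A_n\in\cM$, let
$R_n$ be supplied by Claim~\ref{Cl:Half}, and put $A_{n+1}=(A_n-R_n)^+$.
It belongs to $\cM$, again by Lemma~\ref{L:Approx}. Then
$\|A_n\|\leq2^{-n}\|T\|$ and
\[
|T|\leq R_0+\dots+R_n+A_{n+1}.
\]
So $\sum_nR_n$ converges in norm to an operator $R\colon C(L)\to C(K)$
with $R\geq|T|\geq\pm T$.
\end{proof}

\section{A counterexample over the Cantor set}\label{S:Ex}

We now separate the classes of Theorems~\ref{T:B} and~\ref{T:C}. Let
$\Delta$ be the Cantor set with its usual metric, and let
$\tau\colon G\to\Delta$ be its Gleason map. For open $U\subseteq\Delta$,
let $U^*$ be the closure of $\tau^{-1}(U)$. If $U$ and $V$ are disjoint,
then so are $U^*$ and $V^*$. By irreducibility, $\tau$ takes closed
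nowhere dense sets to nowhere dense sets, and every nonempty open subset
of $G$ contains $\tau^{-1}(U)$ for some nonempty open $U$.

A point of $\beta Y\setminus Y$ is \emph{remote} if it is not in the
closure of any nowhere dense subset of $Y$. We use van Douwen's theorem
\cite{vD} that \emph{every nonpseudocompact space with a countable
$\pi$-base has a remote point}.

\begin{lemma}\label{L:Remote}
Let $x\in\Delta$, and let $Y$ be a noncompact clopen subset of
$\Delta\setminus\{x\}$. There are a family $\cU$ of clopen subsets of $Y$
and a point $u\in Y^*\cap\tau^{-1}(x)$ such that:
\begin{itemize}
\item[\textup{(a)}] $u\in U^*$ for all $U\in\cU$;
\item[\textup{(b)}] for every closed nowhere dense $N\subseteq\Delta$ and
every neighbourhood $B$ of $x$, some member of $\cU$ is contained in
$B\setminus N$.
\end{itemize}
\end{lemma}

\begin{proof}
The space $Y$ is separable, metrizable, and not compact, so it has a
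remote point $r$. Let $\cU$ consist of the clopen subsets of $Y$ whose
closure in $\beta Y$ contains $r$. This is an ultrafilter of clopen sets.
By compactness, there is $u\in\bigcap_{U\in\cU}U^*$.

If $B$ is a clopen neighbourhood of $x$, then $Y\setminus B$ is compact,
so $Y\cap B\in\cU$. It follows that $\tau(u)=x$. Since $Y$ is Lindel\"of
and zero-dimensional, $\beta Y$ is zero-dimensional. As $r$ is remote, it
has a clopen neighbourhood that misses $N\cap Y$. The trace of this
neighbourhood on $Y\cap B$ is as required in (b).
\end{proof}

\begin{definition}\label{D:K}
Fix a dense sequence $(x_i)_{i\in\mathbb{N}}$ of distinct points of
$\Delta$. Partition each $\Delta\setminus\{x_i\}$ into two noncompact
clopen subsets $Y_i$ and $Z_i$. Applying Lemma~\ref{L:Remote} to $Y_i$
and to $Z_i$, we obtain pairs $(\cU_i,u_i)$ and $(\cV_i,v_i)$. Put
\[
F=\{f\in C(G)\mid f(u_i)=f(v_i)\text{ for all }i\in\mathbb{N}\}.
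\]
\end{definition}

This is a closed sublattice of $C(G)$ containing $C(\Delta)$. Hence
$F=C(K)$ for a compact space $K$, and $F^\delta=C(G)$. The map $\tau$
factors as $\theta\circ\pi$, where $\pi\colon G\to K$ is the Gleason map
of $K$ and $\theta\colon K\to\Delta$ is continuous. Moreover,
$\pi(u_i)=\pi(v_i)$ for all $i$.

\begin{main}\label{T:D}
There is a compact space $K$ with the following properties:
\begin{itemize}
\item[\textup{(a)}] for every compact space $L$, every bounded operator
$C(L)\to C(K)$ is regular;
\item[\textup{(b)}] some bounded operator from a Banach lattice into
$C(K)$ is not regular.
\end{itemize}
\end{main}

\begin{proof}
We use the space $K$ just constructed.

(a) We verify Theorem~\ref{T:C}(ii) with $\lambda=2$. Let $W\subseteq K$
be dense and open. The set $N=\tau(G\setminus\pi^{-1}(W))$ is closed and
nowhere dense in $\Delta$. Put $J=\{i\mid x_i\in N\}$.

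By recursion on $i\in J$, choose $U_i\in\cU_i$ and $V_i\in\cV_i$ that lie
within distance $2^{-i}$ of $x_i$, miss $N$, and miss all sets chosen
earlier. This is possible by Lemma~\ref{L:Remote}(b). Indeed, for $j<i$ in
$J$, the closure of $U_j\cup V_j$ is contained in
$U_j\cup V_j\cup\{x_j\}$, and so does not contain $x_i$. The chosen sets
are pairwise disjoint and clopen in $\Delta\setminus N$. They form a
locally finite family there, because $U_i\cup V_i$ lies within distance
$2^{-i}$ of $N$.

Let $h\in C_b(W)\subseteq C(G)$. Define $d_h$ on $\Delta\setminus N$ by
\[
d_h=\begin{cases}
h(v_i)&\text{on }U_i,\text{ for }i\in J,\\
h(u_i)&\text{on }V_i,\text{ for }i\in J,\\
0&\text{elsewhere.}
\end{cases}
\]
This function is bounded and locally constant. So $d_h\circ\tau$ extends
from the dense set $\tau^{-1}(\Delta\setminus N)$ to a function
$Dh\in C(G)$. The map $D$ is a positive linear contraction. Put
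$S_Wh=h+Dh$. Then $\|S_W\|\leq2$, and $S_Wh\geq h$ for $h\geq0$.

It remains to check that $S_Wh\in F$. If $i\in J$, then $u_i\in U_i^*$
and $v_i\in V_i^*$, so
\[
(S_Wh)(u_i)=h(u_i)+h(v_i)=(S_Wh)(v_i).
\]
If $i\notin J$, then $\pi(u_i)=\pi(v_i)$ belongs to $W$, so
$h(u_i)=h(v_i)$. In this case we also have
$(Dh)(u_i)=d_h(x_i)=(Dh)(v_i)$.

(b) Let $O\subseteq K$ be nonempty and open. Then $\pi^{-1}(O)$ contains
$\tau^{-1}(x_i)$ for some $i$. The point $\pi(u_i)=\pi(v_i)$ of $O$ lies
in the closures of both of the disjoint open sets $\theta^{-1}(Y_i)$ and
$\theta^{-1}(Z_i)$. So $O$ is not extremally disconnected. By
Lemma~\ref{L:Main}(b), the operator $T_{C(K)}$ is not regular.
\end{proof}

\section{Open problems}

Theorem~\ref{T:B} covers all Banach lattices, whereas Theorem~\ref{T:A}
assumes a representation on a locally compact space. That assumption is
used both to bound $Qa$ in Lemma~\ref{L:Main} and to cut the elements of
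$F^\delta$ linearly into pieces that lie in $F$.

\begin{problem}\label{P:General}
Let $F$ be a vector lattice into which all order bounded operators are
regular. Must $F$ have a majorizing operator? Is this so when $F$ is a
Banach lattice?
\end{problem}

By Theorem~\ref{T:D} and its proof, the first conclusion of
Corollary~\ref{C:TD} fails if regularity is assumed only for operators on
spaces $C(L)$. We do not know whether the second one survives.

\begin{problem}
Is every compact space $K$ as in Theorem~\ref{T:C}(ii) totally
disconnected?
\end{problem}

\end{document}
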